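\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The connectivity needed for removable paths avoiding vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(m)$ be the least integer such that, for any distinct vertices $a_1,\ldots,a_m,b_1,b_2$ of an $f(m)$-connected graph $G$, some $b_1$-$b_2$ path $P$ avoids $a_1,\ldots,a_m$ and leaves $G-P$ connected. Du, Li, Xie and Yu proved that $f(m)\le 2m+2$. We show that $f(m)=m+3$ for all sufficiently large $m$, and that $m+3\le f(m)\le m+5$ for every $m\ge2$. In fact, connectivity $m+2$ suffices when the minimum degree is at least $m+5$, or at least $m+3$ if $m$ is large.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a set $X$ of vertices of a graph $G$, we write $G[X]$ for the subgraph induced by $X$, and $N_G(X)$ or $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. A \emph{linear forest} is a graph whose components are paths, and a \emph{star} is a graph $K_{1,t}$ with $t\ge1$. A graph $G$ is \emph{$(2,m)$-linked} if, whenever $a_1,\ldots,a_m,b_1,b_2$ are distinct vertices, there is a $b_1$-$b_2$ path $P$ such that one component of $G-P$ contains every $a_i$.

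The case $m=2$ is the two paths problem, solved by Seymour \cite{Se} and Thomassen \cite{Th}. For general $m$, the linkage theorem of Thomas and Wollan \cite{TW} shows that connectivity $10m$ is sufficient. Du, Li, Xie and Yu obtained the following improvement from a sharp edge bound.

\begin{theorem}[Du, Li, Xie and Yu \cite{DLXY}]\label{old}
Every $(2m+2)$-connected graph is $(2,m)$-linked.
\end{theorem}

Qi and Yan \cite{QY} extended this to paths whose removal leaves a 2-connected graph, with connectivity $2m+4$. Tang, Liu and Hong \cite{TLH} extended it to two vertex sets of arbitrary sizes, and their bound is again $2m+2$ in the present case. Our main result gives the best possible condition for large $m$.

\begin{theorem}\label{large}
There is a constant $m_0$ such that, for $m\ge m_0$, every $(m+2)$-connected graph with minimum degree at least $m+3$ is $(2,m)$-linked.
\end{theorem}

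A slightly larger degree works for all $m$.

\begin{theorem}\label{all}
For $m\ge1$, every $(m+2)$-connected graph with minimum degree at least $m+5$ is $(2,m)$-linked.
\end{theorem}

The degree in Theorem \ref{large} cannot be lowered. For $m\ge2$, take two internally disjoint $b_1$-$b_2$ paths, $Q=b_1h_1\ldots h_mb_2$ and a path $R$ with $m^2$ internal vertices. Divide the interior of $R$ into $m$ consecutive blocks of $m$ vertices, and join $h_i$ to the $i$th block. Add a clique $A_0=\{a_1,\ldots,a_{m-1}\}$ joined to all of $R$, and a vertex $a_m$ joined to all of $Q$. Call this graph $G_m$. Contracting $A_0$ to a vertex $a$ gives a plane graph with outer cycle $ab_1a_mb_2$, so $G_m$ is not $(2,m)$-linked.

To see that $G_m$ is $(m+2)$-connected, delete at most $m+1$ vertices. If a vertex of $A_0$ remains, then the rest of $A_0\cup V(R)$ is connected, and every other vertex has a fan of $m+2$ paths to $R$ in $G_m$. Otherwise at most two vertices are deleted from $G_m-A_0$. This graph is 3-connected, since deleting $a_m$ from it leaves a Hamiltonian graph and each internal vertex of $R$ has a fan of three paths to $Q$.

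The connectivity cannot be lowered either, however large the minimum degree. Replace each edge of a long $b_1$-$b_2$ path by a large clique containing its ends. Join $a_m$ to the vertices of the original path, and join $a_1,\ldots,a_{m-1}$ to all vertices except $a_m$. This graph is $(m+1)$-connected, and every $b_1$-$b_2$ path avoiding the $a_i$ contains $N(a_m)$.

These results apply to removable paths. Let $f(m)$ be the least integer such that, for any distinct vertices $a_1,\ldots,a_m,b_1,b_2$ of an $f(m)$-connected graph $G$, some $b_1$-$b_2$ path $P$ avoids every $a_i$ and leaves $G-P$ connected. Question 1.4 of \cite{DLXY} asks for the value of $f(m)$. The known values are $f(1)=3$, $f(2)=6$ and $f(3)=6$, from work of Tutte \cite{Tu}, Jung \cite{Ju} and Xie \cite{Xi}. We answer the question for all but finitely many $m$.

\begin{theorem}\label{main}
We have $m+3\le f(m)\le m+5$ for every $m\ge2$, and $f(m)=m+3$ for every $m\ge m_0$.
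\end{theorem}

Section 2 introduces the reductions used in the proofs and states an auxiliary result, Theorem \ref{end}. Section 3 proves that result and contains the main part of the proof of Theorem \ref{all}. Section 4 reduces Theorem \ref{large} to Theorem \ref{end}. We finish the proofs in Section 5, where we also treat nonseparating cycles. The only outside result we need is Menger's theorem.

\section{Frames and surplus}

Our plan is to dispose of the vertices $a_i$ one at a time, keeping almost all degrees at least $m+3$ for the current value of $m$. If $N(a_i)$ does not induce a linear forest, then no induced path contains it, and we can stop requiring that $a_i$ be connected to the others. If it does, then contracting an edge at $a_i$ lowers at most two degrees. The main task is to prevent these losses from accumulating.

A \emph{frame} is a graph $G$ with a partition $V(G)=I\cup A\cup\Gamma\cup B$, where $A\ne\emptyset$ and $B=\{b_1,b_2\}$, and with a set $S(a)\subseteq N(a)$ for each $a\in A$. The vertices in $I$ are \emph{inner}, those in $A$ are \emph{roots}, and those in $\Gamma$ are \emph{spare}. Roots and spare vertices are \emph{outer}. All neighbors of an outer vertex are required to be inner, and edges violating this are deleted whenever they arise. Some roots may be \emph{marked}, and $S(a)=N(a)$ for all other roots. We write $m=|A|$ and $H=G[I\cup B]$.

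The frame is \emph{feasible} if $H$ has a $b_1$-$b_2$ path $P$ such that $A$ lies in one component of $G-P$. Thus spare vertices may help to connect the roots, but need not be connected to them. For nonempty $X\subseteq I$, let
\[
\partial X=N_H(X)\cup\{a\in A:S(a)\cap X\neq\emptyset\},\qquad
\sigma(X)=|\partial X|-m-3.
\]
We call $\sigma(X)$ the \emph{surplus} of $X$. An inner vertex is \emph{deficient} if its surplus is negative.

A \emph{piece} is a set of at least two inner vertices that induces a connected graph. A frame is \emph{sound} if it has a piece and every piece has surplus at least $-1$. In a sound frame, each nontrivial component $X$ of $G[I]$ has $\partial X=A\cup B$. In particular, a sound frame with one root is feasible. A sound frame is \emph{reduced} if $I$ is a piece and every other piece has surplus at least $0$.

The first lemma is a form of the maximal component argument for nonseparating paths; compare \cite{Tu,DLXY} and \cite[Lemma 4.1]{TLH}.

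\begin{lemma}\label{push}
Let $A'\subsetneq A$ and $W\subseteq I$, and suppose $|\partial X|>|A'|+|W|+2$ for every nonempty $X\subseteq I$. Suppose $H-W$ has a $b_1$-$b_2$ path $P$ such that $A\setminus A'$ lies in one component $C$ of $G-P$. Then $P$ can be chosen to be induced and so that $C$ contains $I\setminus(W\cup V(P))$.
\end{lemma}

\begin{proof}
Choose $P$ with $C$ maximal; we may take $P$ induced. Let $U$ consist of $b_1,b_2$ and the vertices of $P$ with a neighbor in $C$. By maximality, every $b_1$-$b_2$ path in $H-W-C$ contains $U$. Suppose $H-W-C-U$ has a component $X$. Then $X$ has at most two neighbors in $U$, since otherwise we could reroute $P$ through $X$ to avoid one of them. As $X$ has no neighbor in $C$, we get $|\partial X|\le|A'|+|W|+2$, a contradiction.
\end{proof}

\begin{lemma}\label{star}
A reduced frame is feasible if $G[I]$ has a leaf $y$ with $\sigma(y)\ge-1$ and $\sigma(I\setminus\{y\})\ge0$. In particular, it is feasible if $G[I]$ is a star, all inner vertices have surplus at least $-1$, and no two deficient vertices are adjacent.
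\end{lemma}

\begin{proof}
The connected set $I\setminus\{y\}$ is adjacent to every vertex of $A\cup B$, and $y$ is adjacent to all of $A$ or to all of $B$. Use one of them to connect $A$ and the other to connect $B$. For the last statement, let $y$ be a leaf of least surplus.
\end{proof}

Next we pass to one side of a small separation, as in the linkage arguments of \cite{RS,TW}. In a sound frame, let $X$ be a minimal piece of surplus $-1$. Let $G^\circ$ be obtained from $H$ by adding each root $a$ with its edges to $S(a)$. Then $G^\circ-X$ has $m+2$ disjoint paths from $A\cup B$ to $\partial X$. Otherwise Menger's theorem gives a separator $Y$ with $|Y|\le m+1$, and the component of $G^\circ-Y$ containing $X$ is a piece of surplus less than $-1$.

To \emph{restrict} the frame, contract the path starting at each root $a$ into $a$, replace each $b_i$ by the other end of its path, and delete all other vertices outside $X\cup\Gamma$. A root whose path has an edge is \emph{displaced}, and it becomes unmarked. For every other root, $S(a)$ becomes $S(a)\cap X$. The following is immediate.

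\begin{lemma}\label{restrict}
Restricting a sound infeasible frame gives a reduced infeasible frame, and does not lower the surplus of any remaining set.
\end{lemma}

An inner vertex $x$ is \emph{weak} if it has exactly one outer neighbor and $N_H(x)$ induces a linear forest. A neighbor of a root that is not weak is \emph{strong}. A root $a$ is \emph{linear} if $N(a)$ induces a linear forest. We use five operations.
\begin{itemize}
\item \emph{Release} a root that is not linear: declare it spare.
\item \emph{Intersect} roots $a_1,\ldots,a_j$, where $2\le j<m$ and $\bigcap S(a_i)\ne\emptyset$: identify them to one spare vertex, and add a new unmarked root with neighborhood $\bigcap S(a_i)$.
\item \emph{Grow} an unmarked linear root $a$ at $w\in S(a)$: contract $w$ into $a$.
\item \emph{Close} a linear root $a$ at a strong vertex $w\in S(a)$: contract $w$ and all its outer neighbors to one vertex. This vertex is spare if $a$ was the only outer neighbor of $w$, and is a new unmarked root otherwise.
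\item \emph{Mark} an unmarked root $a$ that has a strong neighbor: let $S(a)$ be the set of its strong neighbors.
\end{itemize}
Intersection is adapted from Qi and Yan \cite{QY}, who replace two roots by one that is joined to their common neighbors. We say that growing or closing \emph{hits} the vertices of $S(a)\cap N(w)$, and that marking \emph{hits} the vertices it removes from $S(a)$.

\begin{lemma}\label{ops}
Apply one of these operations to a reduced infeasible frame in which $G[I]$ is not a star. Suppose $|\partial X|\ge4$ for all nonempty $X\subseteq I$, and $|\partial X|\ge5$ if the operation is a closing that produces a spare vertex. Then the new frame is sound and infeasible. Moreover:
\begin{itemize}
\item[(i)] The surplus of a remaining set $X$ drops by at most one. It can drop only in a growth or closing where $X$ meets both $S(a)$ and $N(w)$, in a marking that hits a vertex of $X$, or in an intersection where $X$ meets every $S(a_i)$ but not $\bigcap S(a_i)$.
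\item[(ii)] In a closing, the surplus of $u\in I\setminus(S(a)\cup N(w))$ increases if $u$ and $w$ have a common outer neighbor.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose a path $P$ shows that the new frame is feasible. For a release, apply Lemma \ref{push} to the old frame with $A'=\{a\}$ and $W=\emptyset$. The resulting induced path misses a neighbor of $a$, so the old frame is feasible. For a closing that produces a spare vertex, argue in the same way with $W=\{w\}$ and $N_H(w)$. For an intersection, the new root has a neighbor off $P$, because it is connected to another root. This neighbor connects $a_1,\ldots,a_j$ in the old frame, which is therefore feasible. The other operations are contractions or leave the graph unchanged.

Statement (i) is clear except for a closing. Suppose that a closing contracts $r$ roots, and that $\partial X$ contains $p$ of the $r+1$ vertices consisting of these roots and $w$. If $X$ is adjacent to a contracted vertex, then $\sigma(X)$ increases by at least $r-p$. Otherwise it does not decrease. This proves (i), and also (ii), where $p\le r-1$.

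By (i), all pieces other than $I$ keep surplus at least $-1$. If $I$ is unchanged, then still $\partial I=A\cup B$. Otherwise $G[I]-w$ has an edge, since $G[I]$ is not a star. So the new frame is sound.
\end{proof}

Every operation will be followed by a restriction. Along such a sequence we give each outer vertex a \emph{weight} $\omega$, initially zero. Weights are added when outer vertices are identified. If an operation lowers $m$ by $j$, we add a further $j$ to the weight of the vertex it produces. In an intersection this means the spare vertex, and the new root has weight zero. Thus the total weight $\nu$ equals the total decrease in $m$. For $X\subseteq I$, let $\omega(X)$ be the total weight of the outer neighbors of $X$.

\begin{lemma}\label{weight}
Let $x\in X$. While all vertices of $X$ remain inner, $\sigma(x)-\nu+\omega(X)$ never decreases, except by at most one when $x$ is hit.
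\end{lemma}

\begin{proof}
Adjacency of an inner vertex to an outer vertex is never lost, and $\sigma(x)$ can drop only when $x$ is hit. Suppose $j$ is added to the weight of $h$. If $h$ is adjacent to $X$, then $\omega(X)$ increases by at least $j$. Otherwise $\sigma(x)$ does.
\end{proof}

We grow roots in a particular order. At the start of a \emph{sweep} of a root $a$, each vertex of $S(a)$ is given \emph{height} $0$ or $1$. Vertices that join $S(a)$ later get height $0$, and each hit by a growth of $a$ raises the height by one. A step of the sweep, taken only when $a$ is linear, grows $a$ at a vertex of height $2$ if there is one. Otherwise it grows $a$ at a vertex with at most one neighbor in $S(a)$.

\begin{lemma}\label{sweep}
Throughout a sweep, all heights are at most $2$ and at most one vertex of $S(a)$ has height $2$.
\end{lemma}

\begin{proof}
We prove inductively that, in addition, a vertex of height $2$ has at most one neighbor of positive height. In each step, $w$ then has at most one neighbor of positive height, so at most one vertex reaches height $2$. That vertex has at most one neighbor other than $w$ in the old set $S(a)$, and the vertices that join have height $0$.
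\end{proof}

The proof of Theorem \ref{large} will end in the following situation.

\begin{theorem}\label{end}
Let a reduced frame have no marked roots and exactly one spare vertex $g$. Suppose that
\begin{itemize}
\item[(i)] $\sigma(x)\ge-1$ for $x\in N(g)$, and $\sigma(x)\ge2m+1$ for $x\in I\setminus N(g)$, and
\item[(ii)] at most one deficient vertex has a neighbor in $N(g)$.
\end{itemize}
Then the frame is feasible.
\end{theorem}

\section{Reduction for Theorems \ref{all} and \ref{end}}

Both theorems use the same procedure. It acts on reduced infeasible frames without marked roots, in which one deficient vertex $u$ may be distinguished. This vertex stops being distinguished when it is no longer inner or no longer deficient. Call an inner vertex \emph{attached} if it has a spare neighbor. In each application we will check, by induction along the procedure, that
\begin{itemize}
\item[(a)] all inner vertices have surplus at least $-1$, and no two deficient vertices are adjacent, and
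\item[(b)] if $u$ exists, then any two vertices among $u$ and the attached vertices of surplus $0$ have a common outer neighbor.
\end{itemize}
By (a) and Lemma \ref{star}, $G[I]$ is not a star. Also $m\ge2$, so $|\partial X|\ge4$ for all nonempty $X\subseteq I$. Furthermore,
\begin{itemize}
\item[(1)] no inner vertex $z$ separates $b_1$ from $b_2$ in $H$.
\end{itemize}
Otherwise every component of $G[I]-z$ has negative surplus. Since the frame is reduced, these components are single vertices, and $G[I]$ is a star. \qed

\medskip
A root $a$ is \emph{available} if $u$ does not exist, or if $u\notin S(a)$ and $u$ has at most one attached neighbor of surplus $0$ in $S(a)$. At each step, apply the first applicable rule below and then restrict.
\begin{itemize}
\item[(R1)] If a root is not linear, release it.
\item[(R2)] If two roots have a common neighbor, intersect them. Here $m\ge3$, by (1) and infeasibility.
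\item[(R3)] If $u\in S(a)$ and $u$ has no neighbor in $S(a)$, grow $a$ at $u$. This hits no vertex.
\item[(R4)] Choose an available root $a$. If no vertex of $S(a)$ is attached, take a step in the sweep of $a$. Otherwise let $T$ be the set of attached vertices in $S(a)$ whose surplus $s$ is least, and close $a$ at some $w\in T$. If $s=0$, choose $w$ to be an isolated vertex of $G[T]$, or a leaf of $G[T]$ not adjacent to $u$.
\end{itemize}
The last choice is possible because $G[T]$ is a linear forest and $a$ is available. If a hit vertex of $T$ becomes deficient when $s=0$, it is the new $u$. By (b) and Lemma \ref{ops}(ii),
\begin{itemize}
\item[(2)] a closing with $s=0$ hits at most one vertex of $T$, and if it hits one, then the previous $u$ ceases to be deficient.
\end{itemize}
We claim that
\begin{itemize}
\item[(3)] some rule always applies.
\end{itemize}
Suppose not. Then $u$ exists, the sets $S(a)$ are disjoint, and no root is available. A root adjacent to $u$ accounts for two members of $\partial u$: itself and, by (R3), a vertex of its set $S(a)$. Every other root accounts for two attached neighbors of $u$ of surplus $0$. Let $W$ be the union of the latter pairs. Since $|\partial u|=m+2$, we have $m=2$, and we have listed all of $\partial u$.

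The set $A\cup W\cup\{u\}$ is connected, so every $b_1$-$b_2$ path in $H$ meets $W\cup\{u\}$. Let $F_i$ consist of the vertices of $W\cup\{u\}$ that can be reached from $b_i$ by a path in $H$ with no other vertex in $W\cup\{u\}$. By (1), $|F_i|\ge2$.

Suppose $u$ is adjacent to no root. Then $W=N_H(u)$ consists of two pairs, and $F_i\subseteq W$. Choose $p\in F_1$ and $q\in F_2$ so that $\{p,q\}$ is not one of these pairs. A walk from $b_1$ to $b_2$ through $p,u,q$ then misses a vertex of each pair. By (b), these two vertices have a common outer neighbor, so the frame is feasible.

So $u$ is adjacent to a root. Then $|W|=2$ and $N_H(u)=W\cup\{p\}$ for some $p$. We cannot have $u\in F_1\cap F_2$, since a walk through $p$ would avoid $W\cup\{u\}$. Hence $F_1=W$, say, and some vertex of $W$ lies in $F_1\cap F_2$. A walk through it avoids $u$ and the other vertex of $W$, which together connect the roots. This is again a contradiction. \qed

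\medskip
Each step lowers $|I|+m$. Thus we have a contradiction as soon as we know that (a) and (b) are maintained.

Each root has a single sweep, starting when the root appears. If it is produced by a closing, its neighbors at that time are \emph{old} and get height $1$. All other initial heights are $0$. Call a hit \emph{initial} if it occurs in a sweep for which the vertex is not old. Charge every other hit to the closing at which it occurs, or to the closing that produced the root being swept. Then
\begin{itemize}
\item[(4)] a vertex has at most two initial hits, all in one sweep and before its other hits. Each closing is charged at most twice for an inner vertex, and at most twice in total for two adjacent inner vertices.
\end{itemize}
Indeed, a vertex hit in the sweep of $a$ has no other outer neighbor. If it was earlier adjacent to a different outer vertex, then $a$ arose from that vertex through a closing, and it is old. The first statement now follows from Lemma \ref{sweep}. An old vertex that is hit reaches height $2$, so no further hit occurs in that sweep while it remains inner. Finally, a closing cannot hit two adjacent vertices, since $a$ is linear. \qed

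\medskip
We can now prove Theorem \ref{end}. Suppose the frame is infeasible, let $k$ be its number of roots, and put $\Sigma=N(g)$. Let $u$ be the exceptional vertex in (ii), if there is one. At most $k-2$ releases and intersections occur, and every closing uses up a spare vertex. So there are at most $k-1$ closings, and by (4) each vertex is hit at most $2k$ times. Therefore the vertices outside $\Sigma$ always have positive surplus.

We keep the name $g$ for the outer vertex that contains $g$. It is adjacent to all remaining vertices of $\Sigma$, which gives (b). In (R4), choose $a\ne g$; this is automatic if $u$ exists. If $S(a)$ meets $\Sigma$, then $g$ is spare, since (R2) does not apply. So all vertices of $S(a)\cap\Sigma$ are attached, and no sweep hits $\Sigma$. A closing with $s=-1$ does not hit $\Sigma$ either, as $w$ is then a deficient vertex other than $u$. By (2), all surpluses stay at least $-1$, and deficient vertices other than $u$ still have no neighbor in $\Sigma$. This gives (a) and proves Theorem \ref{end}. \qed

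\medskip
For Theorem \ref{all}, start with a reduced infeasible frame in which $\Gamma=\emptyset$ and every inner vertex has surplus at least $2$. We will show that no vertex other than $u$ is ever deficient.

For an outer vertex $h$, let $\psi(h)$ be $\omega(h)$ plus the number of closings whose resulting roots are now part of $h$, not counting the first closing of the procedure. Let $\psi(X)$ be the sum of $\psi$ over the outer neighbors of $X$. Up to the first closing, we choose the same root in (R4) for as long as it remains a root. Afterwards, if $u$ does not exist, we choose a root with $\psi$ least. We claim that
\begin{itemize}
\item[(5)] adjacent inner vertices $x,y$ satisfy $\sigma(x)+\sigma(y)\ge2\nu-2\psi(\{x,y\})-1$, and before the first closing the term $-1$ can be replaced by $+1$.
\end{itemize}
By Lemma \ref{weight}, the quantity $\sigma(x)+\sigma(y)-2\nu+2\omega(\{x,y\})$ starts at $4$ or more and decreases only through hits. By (4), the charged hits number at most $2\psi(\{x,y\})-2\omega(\{x,y\})$, plus two if some are charged to the first closing. This proves (5) if the first closing has occurred and is not charged for $x$ or $y$, or if $x,y$ have at most three initial hits together.

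In the remaining case both have two initial hits, necessarily in different sweeps. Say the last of these is on $y$. If it precedes the first closing, then at that time the root that hit $x$ has become spare, while $\omega(y)=0$. If it follows the first closing, then the root produced by that closing was not adjacent to $y$ when it appeared, so it was adjacent to $x$. Either way, $\omega(\{x,y\})>\omega(y)$ at some moment. Applying Lemma \ref{weight} to $y$, with $X=\{y\}$ up to that moment and $X=\{x,y\}$ afterwards, gains the unit we need. \qed

\medskip
Put $\tau(x)=\sigma(x)-\nu+\psi(x)$. Next we show that
\begin{itemize}
\item[(6)] $\tau(x)\ge-1$ always. Moreover, $\tau(x)\ge0$ before the first closing, and just after any closing whose resulting root is adjacent to $x$.
\end{itemize}
Only hits lower $\tau$. Initial hits leave $\tau\ge0$, and an old vertex is hit at most once in a sweep. So it suffices to consider a closing at $w$ and a neighbor $x$ of the resulting root. The closing does not change $\nu$. Let $\varepsilon=0$ if it is the first closing and $\varepsilon=1$ otherwise, so that $\tau(x)\ge-\varepsilon$ beforehand.

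If $x$ is not hit, then $\psi(x)$ increases by at least $\varepsilon$. If $x$ is hit and not attached, then $\psi(x)$ increases by at least $1+\varepsilon$, since every spare vertex has positive weight. If $x$ is hit and attached, then $\sigma(x)\ge\sigma(w)$, and (5) gives
\[
\sigma(x)\ge\nu-\psi(\{x,w\})+1-\varepsilon
\]
before the closing. The new value of $\psi(x)$ is at least $\psi(\{x,w\})+\varepsilon$. In each case $\tau(x)\ge0$ afterwards. \qed

\medskip
A total of $\nu$ spare vertices have been created, so there have been at most $\nu-|\Gamma|$ closings. Hence, after the first closing,
\[
\sum_{h\in A\cup\Gamma}\psi(h)\le2\nu-|\Gamma|-1.
\]
The vertex $u$ is not hit after the closing that makes it deficient, so $\psi(u)\ge\nu+1$ by (6). A vertex $x$ of surplus $0$ has $\psi(x)\ge\nu-1$, so it shares an outer neighbor with $u$. Two attached vertices of surplus $0$ with no common outer neighbor would force $|\Gamma|\ge2$ and contradict the same inequality. Thus (b) holds.

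After the first closing, the root $a$ chosen in (R4) has $\psi(a)\le\nu-1-|\Gamma|$. If $u$ exists, this follows because $a$ is not adjacent to $u$. Otherwise it follows from the choice of $a$, since $m\ge2$ and $\psi\ge1$ on $\Gamma$. By (6), every vertex whose only outer neighbor is $a$ has surplus at least $|\Gamma|$, both before and after a step of the sweep. This also holds before the first closing, when $\psi(a)=0$ and $\nu=|\Gamma|$.

Consequently sweeps create no deficient vertex, and a closing can create one only in $T$, with $s=0$. By (2), only $u$ is deficient, and (a) holds. We have proved the following.

\begin{lemma}\label{two}
A reduced frame with no spare vertices and no marked roots is feasible if every inner vertex has surplus at least $2$.
\end{lemma}

\section{Reduction for Theorem \ref{large}}

Suppose a reduced infeasible frame has $k$ roots, no spare vertices, no marked roots and no deficient vertices, where $k$ is sufficiently large. All constants implicit in $O(1)$ are absolute.

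Sweeps can now create many deficient vertices. However, these vertices lie in few triangles, and we will show that their neighbors acquire large surplus as $m$ decreases. For this, each vertex must take part in only boundedly many operations, apart from large intersections. We achieve that by marking many roots before closing any of them.

We describe a process that stops as soon as $m\le k/20$. Note that $\nu=k-m$. Claims (1)--(6) below are proved together by induction along the process, and they show that each step is legitimate.

\medskip
\noindent\emph{Extended restriction.}
While a root $a$ is marked, every vertex of $S(a)$ remains strong. Indeed, an inner vertex loses a neighbor in $H$ only when that neighbor is contracted into an outer vertex, and this outer vertex is not $a$ if $a$ stays marked.

When $m>k/20$, we extend each restriction as follows. Choose all displaced roots that were marked, or $\lfloor m/3\rfloor$ of them if there are more. For a chosen root $a$, let $w_a\in S(a)$ be the second vertex of its path. After restricting, identify $a$ with all other outer neighbors of $w_a$, and with each chosen root $a'$ for which $w_aw_{a'}$ is an edge. The vertices so formed are unmarked roots. Let $A'$ be the set of chosen roots that take part in no identification, and declare them spare.

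The result is still infeasible. The identifications are contractions. If the result were feasible, we could apply Lemma \ref{push} to the frame before restriction, with $A'$ and $W=\{w_a:a\in A'\}$; here $|\partial X|>2m/3+2$ for all $X$, by (2) below. For $a\in A'$, the set $N_H(w_a)$ is disjoint from $W$ and does not induce a linear forest. It therefore meets the component $C$ of that lemma, so all roots lie in $C$, a contradiction. The extension lowers no surplus, so the frame remains reduced. We assign weights as before, and the proof of Lemma \ref{weight} still applies.

\medskip
\noindent\emph{The process.}
In stage $0$, sweep one root $a$ until it is not linear or has a strong neighbor. If it is not linear, release it. Otherwise close it at a strong vertex with at most one strong neighbor in $S(a)$. This produces an outer vertex $g$ of positive weight, and we keep the name $g$ for the outer vertex containing it. All sweeps in this section start with heights $0$.

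A root is \emph{used} when it is made spare, closed, or identified with another outer vertex. Using $j$ roots lowers $2m+|\Gamma|$ by at least $j/2$. Each later stage starts by unmarking all roots. Let $M$ be their number. The stage ends as soon as $2m+|\Gamma|$ has dropped by $M/50$, so until then fewer than $0.04M$ roots have been used. During the stage, a root loses its mark only by being used: a restriction that chooses $\lfloor m/3\rfloor$ roots ends the stage.

In the first phase of a stage, repeat the first applicable step below, until neither applies.
\begin{itemize}
\item If a vertex lies in $S(a)$ for eleven roots $a$, intersect these eleven roots.
\item If fewer than $0.6M$ roots have been marked in this stage, work on the \emph{active} root. Release it if it is not linear. Otherwise mark it if it has a strong neighbor, and take a step in its sweep if it has none.
\end{itemize}
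A root stays active until it is marked or used. Each active root is chosen with least weight among the $M$ roots that have been neither used nor active in this stage. There are at least two candidates, so its weight is at most $\nu/2$. In stage $1$ its weight is zero. At most $0.64M+2$ roots become active in a stage.

In the second phase, at least $0.56M$ roots are marked. Repeat the first applicable step below.
\begin{itemize}
\item If two marked roots have intersecting sets $S(a)$, intersect them.
\item If a marked root is not linear, release it.
\item Close a marked root, by the rule given after (3).
\end{itemize}
Each completed stage lowers $2m+|\Gamma|$ by more than $k/1000$, so there are $O(1)$ stages. Whatever the closing rule, we claim that
\begin{itemize}
\item[(1)] each vertex is hit at most $\ell$ times, for an absolute constant $\ell$, and for any two inner vertices $x,y$, at most $\nu/10+O(1)$ steps so far have lowered $\sigma(\{x,y\})$.
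\end{itemize}
In one stage, $x$ is a weak neighbor of at most one active root, since it stays adjacent to the outer vertex containing that root. During a sweep, a given vertex is adjacent to the contracted vertex $w$ at most three times: once on joining $S(a)$, and twice when hit. By Lemma \ref{ops}(i), sweeps and markings therefore contribute $O(1)$ per stage to both counts. At the start of the second phase, $x$ lies in $S(a)$ for at most ten marked roots, and these sets only shrink. So that phase also contributes $O(1)$, as does stage $0$. Finally, each intersection of eleven roots raises $\nu$ by ten. \qed

\medskip
By (1) and Lemma \ref{weight},
\begin{itemize}
\item[(2)] $\sigma(x)\ge\nu-\omega(x)-\ell\ge-\ell$ for every inner vertex $x$.
\end{itemize}
Let $K=2\ell+1$. When $\nu\ge K$, any two vertices of surplus at most $0$ have a common outer neighbor, since both have $\omega>\nu/2$. Also, weak neighbors of the active root then have positive surplus, even after being hit.

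Call a vertex \emph{exempt} if it has been weak at some time when $\nu<K$. We claim that
\begin{itemize}
\item[(3)] if $x$ is exempt and $y$ is an inner neighbor of $x$, then $\sigma(\{x,y\})\ge k-\nu/10-O(1)$ and $\sigma(x)+\sigma(y)\ge0.9\nu-O(1)$.
\end{itemize}
At a time when $x$ was weak and $\nu<K$, the sets $\partial x$ and $\partial y$ shared at most two vertices of $H$ and one root. By (2), $|\partial\{x,y\}|\ge2k-O(1)$ at that time. The first inequality now follows from (1). The second follows from $\sigma(\{x,y\})\le\sigma(x)+\sigma(y)+m+1$. \qed

\medskip
Choose a constant $L\ge K$ such that (3) gives $\sigma(x)+\sigma(y)\ge1$ whenever $\nu\ge L$. The total drop in $2m+|\Gamma|$ is at most $2\nu$. Since $k$ is large, $\nu\ge L$ in all stages after stage $1$.

We now give the closing rule. It will ensure that
\begin{itemize}
\item[(4)] at most one non-exempt vertex is deficient, and it has surplus $-1$.
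\end{itemize}
Denote this vertex by $u$, if it exists. When a closing is due, the sets $S(a)$ of the at least $0.56M$ marked roots are disjoint, and $|\partial u|\le M+2$. So we can choose a marked root $a$ such that $u\notin S(a)$ and $u$ has at most one neighbor in $S(a)$.

If $\nu\ge L$ and $S(a)$ contains an exempt vertex of surplus at most $0$, close $a$ there. By (3), the vertices hit have positive surplus beforehand. Otherwise let $T$ be the set of non-exempt vertices of surplus $0$ in $S(a)$. If $T=\emptyset$, close $a$ at any vertex of $S(a)$. If $T\neq\emptyset$, close it at an isolated vertex of $G[T]$, or at a leaf of $G[T]$ not adjacent to $u$.

To prove (4), note that sweeps and markings hit only weak vertices, and these are exempt or keep positive surplus. The closing in stage $0$ hits at most one non-exempt vertex. A later closing can make a non-exempt vertex deficient only if $w$ is a leaf of $G[T]$, and then it makes at most one. By Lemma \ref{ops}(ii), it remains to show that $w$ and $u$ have a common outer neighbor.

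We know this if $\nu\ge K$. So let $\nu<K$, which puts us in stage $1$, and suppose $x\in T$ is not adjacent to $g$. Then $x$ was not hit in stage $0$. It was not hit by a sweep or marking, since it is not exempt. It was not hit by an earlier closing in stage $1$, since it would then have been in the sets of two marked roots. Hence $\sigma(x)\ge\omega(g)\ge1$ by Lemma \ref{weight}, a contradiction. Thus $T\subseteq N(g)$. The vertex $u$ was hit in stage $0$ or belonged to an earlier set $T$, so it too is adjacent to $g$. \qed

\medskip
Next we show that
\begin{itemize}
\item[(5)] at any time, at most $0.64k+O(1)$ inner vertices have surplus less than $-1$.
\end{itemize}
For each sweep begun in stage $0$ or $1$, put in a set $Z$ its vertex of height $2$, if any, at the present time or at the time the sweep ended. Also put in $Z$ the vertices hit by closings made when $\nu<L$. There are $O(1)$ such closings, since each lowers $2m+|\Gamma|$. So $|Z|\le0.64k+O(1)$. We check that no hit takes the surplus of a remaining vertex $x\notin Z$ below $-1$.

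In stage $0$, $x$ is hit at most once. Suppose $x$ is a weak neighbor of the active root in stage $1$. Then $\omega(x)=0$, and $x$ was not hit before this root became active. It is hit at most once by the sweep and once by the marking, so its surplus stays at least $\nu-2\ge-1$. In later stages, sweeps and markings leave the vertices they hit with positive surplus. A closing with $\nu\ge L$ hits no deficient vertex, by the closing rule. \qed

\medskip
The last hypothesis of Lemma \ref{ops} to check is that
\begin{itemize}
\item[(6)] $G[I]$ is not a star.
\end{itemize}
If no inner vertex is exempt, this follows from (4) and Lemma \ref{star}. Otherwise (3) gives $|I|\ge0.9k-O(1)$. If $G[I]$ were a star, then by (5) some leaf would have surplus at least $-1$, again contrary to Lemma \ref{star}. \qed

\medskip
Thus the process continues until $m\le k/20$, when $\nu\ge0.95k$. Unmark all roots. Let $Y$ be the set of inner neighbors of exempt deficient vertices. By (3), every vertex of $Y$ has surplus at least $0.855k-O(1)$.

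Delete the vertices of surplus less than $-1$ one at a time, with an ordinary restriction after each deletion. These vertices are exempt, so the only vertices that lose surplus are in $Y$. By (5), those vertices keep surplus greater than $0.2k>2m$. Each deletion leaves a sound frame: pieces lose at most one unit of surplus, and an inner neighbor of the deleted vertex still has an inner neighbor.

In the resulting frame, let $\Sigma=\{x\in I:\sigma(x)\le2m\}$. Then $\Sigma\cap Y=\emptyset$, so (2) still holds on $\Sigma$ and gives
\[
\omega(x)\ge\nu-2m-\ell>\nu/2\qquad(x\in\Sigma).
\]
Hence any two vertices of $\Sigma$ have a common outer neighbor. We may therefore replace all spare vertices by a single one with neighborhood $\Sigma$, and the frame remains infeasible. All surpluses are at least $-1$, and by (4) at most one deficient vertex has a neighbor in $\Sigma$. This contradicts Theorem \ref{end}, and we have proved the following.

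\begin{lemma}\label{zero}
There is a constant $m_0$ such that every reduced frame with at least $m_0$ roots, and with no spare vertices, marked roots or deficient vertices, is feasible.
\end{lemma}

\section{Conclusion}

We now prove Theorems \ref{large} and \ref{all}. Let $G$ be $(m+2)$-connected with minimum degree at least $m+3$, and let $A=\{a_1,\ldots,a_m\}$ and $B=\{b_1,b_2\}$ be disjoint. Form a frame with $\Gamma=\emptyset$ and no marked roots by deleting all edges inside $A\cup B$. Every nonempty $X\subseteq I$ has $|\partial X|=|N_G(X)|\ge m+2$, and $G[I]$ has an edge. So the frame is sound, and $\sigma(x)=d_G(x)-m-3$ for $x\in I$. If it were infeasible, its restriction would contradict Lemma \ref{zero} or Lemma \ref{two}, respectively. \qed

\medskip
For Theorem \ref{main}, apply Lemma \ref{push} to this feasible frame with $A'=W=\emptyset$. We obtain a $b_1$-$b_2$ path $P$ avoiding $A$ such that $G-P$ is connected. This gives the upper bounds, and the graph $G_m$ gives the lower bound. \qed

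\medskip
Hong, Kang and Yu \cite{HKY} studied the least connectivity $g(m,1)$ which guarantees an induced nonseparating cycle through a given edge, avoiding $m$ given vertices not incident with that edge. They proved $g(m,1)\le10m+1$, and this was lowered to $2m+3$ in \cite{DLXY}. If $b_1b_2$ is an edge, the path $P$ above is induced in $G-b_1b_2$, so it forms such a cycle with $b_1b_2$. Together with the graph $G_m+b_1b_2$, this shows that $m+3\le g(m,1)\le m+5$ for $m\ge2$, and that $g(m,1)=m+3$ for $m\ge m_0$.

The constant $m_0$ given by our proof is large, and we have not tried to optimize it. For $4\le m<m_0$, we have determined $f(m)$ only up to three possible values. Since $f(3)=6$, it is natural to expect that $f(m)=m+3$ for every $m\ge3$.

\begin{thebibliography}{99}
\bibitem{DLXY} X. Du, Y. Li, S. Xie and X. Yu, Linkages and removable paths avoiding vertices, \emph{J. Combin. Theory Ser. B} 169 (2024), 211--232; arXiv:2303.12146.
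\bibitem{HKY} Y. Hong, L. Kang and X. Yu, Nonseparating cycles avoiding specific vertices, \emph{J. Graph Theory} 80 (2015), 253--267.
\bibitem{Ju} H. A. Jung, Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen, \emph{Math. Ann.} 187 (1970), 95--103.
\bibitem{QY} Y. Qi and J. Yan, Removal paths avoiding vertices, arXiv:2402.12639.
\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.
\bibitem{Se} P. D. Seymour, Disjoint paths in graphs, \emph{Discrete Math.} 29 (1980), 293--309.
\bibitem{TLH} Q. Tang, Q. Liu and Y. Hong, $(k,r)$-linked graphs and nonseparating trees, arXiv:2612.24654.
\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.
\bibitem{Th} C. Thomassen, 2-linked graphs, \emph{European J. Combin.} 1 (1980), 371--378.
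\bibitem{Tu} W. T. Tutte, How to draw a graph, \emph{Proc. London Math. Soc.} (3) 13 (1963), 743--767.
\bibitem{Xi} S. Xie, \emph{6-connected graphs are two-three linked}, Ph.D. thesis, Georgia Institute of Technology, 2019.
\end{thebibliography}

\end{document}
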